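\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title{Approximation, homotopy and degree in regulous geometry}
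\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kucharz proved that a smooth map into a uniformly rational real algebraic variety can be approximated by $k$-regulous maps as soon as it is homotopic to one. We prove a quantitative form of this theorem with optimal bounds. Let $X$, $Y$ be compact nonsingular real algebraic varieties, with $Y$ retract rational, and let $1\le r\le k<\infty$. If a $\C^r$ map $f\colon X\to Y$ is homotopic to a continuous rational map, then for every $d\ge C(1+\|f\|_r)^{1/r}$ it is homotopic to a $k$-regulous map $g$ of degree at most $d$ with $\|f-g\|_j\le C(1+\|f\|_r)d^{j-r}$ for $0\le j\le r$. The constant $C$ depends neither on $f$ nor on its homotopy class. The rate and the order of the threshold for $d$ are sharp, and the statement is false for regular maps. Without compactness assumptions, we obtain an asymptotic version that contains Kucharz's theorem.
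\end{abstract}

\section{Introduction}\label{sec:1}

Rational maps that extend to maps of class $\C^k$ are flexible enough to approximate many smooth maps between real algebraic varieties. The known results of this kind are analogues of the theorem of Weierstrass, in that they do not bound the complexity of the approximating maps. Our purpose is to prove the analogue of the theorem of Jackson.

By a \emph{real algebraic variety} we mean an algebraic subset of some $\R^m$, with regular maps as in \cite{BCR}. Zariski locally closed subsets of real projective spaces are isomorphic to such sets and are also treated as varieties. Topological terms without the qualifier ``Zariski'' have their Euclidean meaning, and spaces of $\C^k$ maps carry the weak $\C^k$ topology.

Let $X\subset\R^m$ and $Y\subset\R^q$ be nonsingular varieties. A map $X\to Y$ is \emph{$k$-regulous} if it is of class $\C^k$ and is regular on a dense Zariski open subset of $X$. For $k=0$ we simply say \emph{regulous}. The $\infty$-regulous maps are the regular ones. Unless stated otherwise, $k$ is finite.

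The variety $Y$ is \emph{uniformly rational} if it is covered by Zariski open sets isomorphic to Zariski open subsets of $\R^{\dim Y}$. It is \emph{retract rational} if the identity map of some dense Zariski open subset of $Y$ factors, by regular maps, through a Zariski open subset of a Euclidean space. All rational and stably rational varieties are retract rational. This includes the irreducible components of a uniformly rational variety; these components are disjoint and can be treated separately.

Kucharz \cite[Theorem~1.2]{Ku} proved that, for $Y$ uniformly rational and $k\ge1$, a $\C^\infty$ map $f\colon X\to Y$ can be approximated by $k$-regulous maps in the $\C^k$ topology if and only if it is homotopic to a $k$-regulous map. His proof uses dominating sprays, which were brought into the subject in \cite{BK}. Banecki \cite{Ba1,Ba2} later showed that every nonsingular retract rational variety is malleable, that is, has a regular dominating spray. By \cite[Theorem~4.2]{Ku}, the equivalence therefore holds for all such $Y$ and for $1\le k\le\infty$.

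These arguments reach $f$ from a given $k$-regulous map by following a homotopy in small steps, and each step multiplies the degree. They bound neither the number of steps nor the degree of the initial map in terms of the size of $f$.

\begin{definition}\label{def:deg}
The \emph{degree} $\deg g$ of a regulous map $g\colon X\to Y$ is the least $d$ for which there are polynomials $P_0,\dots,P_q$ on $\R^m$ of degree at most $d$ such that $X\cap\{P_0\ne0\}$ is dense in $X$ and $g=(P_1,\dots,P_q)/P_0$ on this set.
\end{definition}

For a compact set $K\subset X$, let $\|f\|_{j,K}$ be the maximum over $K$ of the norms of the covariant derivatives of $f\colon X\to\R^q$ of orders $0,\dots,j$. We write $\|f\|_j$ if $K=X$. Our main result is as follows.

\begin{theorem}\label{th:main}
Let $X$ be a compact nonsingular real algebraic variety, $Y$ a nonsingular retract rational real algebraic variety, $B$ a compact subset of $Y$, and $1\le r\le k$ integers. There is a constant $C$ with the following property. Let $f\colon X\to Y$ be a $\C^r$ map with $f(X)\subset B$ that is homotopic to a regulous map. Then for every integer
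\[
d\ge C(1+\|f\|_r)^{1/r}
\]
there is a $k$-regulous map $g\colon X\to Y$, homotopic to $f$, such that $\deg g\le d$ and
\[
\|f-g\|_j\le C\,\frac{1+\|f\|_r}{d^{\,r-j}}\qquad\text{for } j=0,\dots,r.
\]
\end{theorem}

Thus the error has the same order as in polynomial approximation of real-valued functions. The essential point is that one constant serves for all homotopy classes, of which there are usually infinitely many. If the constants are allowed to depend on $f$, then no compactness is needed.

\begin{theorem}\label{th:noncompact}
Let $X$, $Y$ be nonsingular real algebraic varieties, with $Y$ retract rational, and let $k\ge0$ be an integer. For a $\C^\infty$ map $f\colon X\to Y$, the following are equivalent:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $f$ is a limit of $k$-regulous maps in the $\C^k$ topology.
\item $f$ is homotopic to a regulous map.
\item For every compact set $K\subset X$ and every integer $\nu\ge1$ there are $k$-regulous maps $g_d\colon X\to Y$, for all large $d$, with $\deg g_d\le d$ and $\|f-g_d\|_{k,K}=O(d^{-\nu})$.
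\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} also gives Jackson's inequality for continuous maps. Denote by $\omega(f,t)$ the supremum of $|f(x)-f(x')|$ over all $x,x'\in X$ with $|x-x'|\le t$.

\begin{corollary}\label{cor:jackson}
Let $X$, $Y$ be compact nonsingular real algebraic varieties, with $Y$ retract rational, and let $k\ge0$. There is a constant $C$ such that, for every continuous map $f\colon X\to Y$ homotopic to a regulous map and every $d\ge1$, some $k$-regulous map $g$ of degree at most $d$ satisfies
\[
\|f-g\|_0\le C\bigl(\omega(f,1/d)+1/d\bigr).
\]
\end{corollary}

\begin{proof}
Put $\omega=\omega(f,1/d)+1/d$. We may assume that $\omega$ is below a small fixed constant, since otherwise a constant map $g$ will do. Smoothing $f$ at scale $1/d$ and projecting to $Y$, we get a $\C^\infty$ map $f_1$, homotopic to $f$, with $\|f-f_1\|_0\le C'\omega$ and $1+\|f_1\|_1\le C'd\omega$. Theorem~\ref{th:main} applies to $f_1$, with $r=1$ and with $k+1$ in place of $k$.
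\end{proof}

In particular, if a homotopy class contains a regulous map and a $\Lambda$-Lipschitz map, $\Lambda\ge1$, then it contains a $k$-regulous map of degree $O(\Lambda)$. Every map between unit spheres is homotopic to a regulous map \cite[Theorem~1.8]{Ku}, so in that case no hypothesis remains.

\begin{corollary}\label{cor:spheres}
For all $n,p\ge1$ and $k\ge0$ there is a constant $C$ such that, for all $\Lambda,d\ge1$, every $\Lambda$-Lipschitz map $\SB^n\to\SB^p$ is within uniform distance $C\Lambda/d$ of a $k$-regulous map of degree at most $d$.\qed
\end{corollary}

The rate in Theorem~\ref{th:main} cannot be improved for any pair of varieties of positive dimension.

\begin{proposition}\label{prop:sharp}
Let $X$, $Y$ be nonsingular varieties of positive dimension, with $X$ compact, and let $r\ge1$. There are a compact set $B\subset Y$ and $c>0$ such that, whenever $1\le\Lambda\le d$, some null homotopic $\C^\infty$ map $f\colon X\to Y$, with $f(X)\subset B$ and $\|f\|_r\le\Lambda^r/c$, satisfies
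\[
\|f-g\|_j\ge c\Lambda^r d^{\,j-r}
\]
for all $0\le j\le r$ and all $j$-regulous maps $g$ of degree at most $d$.
\end{proposition}

The case $\Lambda=d$ shows that degrees of order $\|f\|_r^{1/r}$ are needed to reach even a fixed small accuracy. The range of $k$ is optimal as well.

\begin{example}\label{ex:hopf}
Theorem~\ref{th:main} fails for $k=\infty$, even for maps homotopic to regular maps. Let $g\colon\SB^3\to\SB^2=\PB^1(\CB)$ be a nonconstant regular map of degree at most $d$. The ring of complex polynomial functions on $\SB^3$ is factorial, being the coordinate ring of $\mathrm{SL}_2(\CB)$. Degrees add under multiplication in this ring, because $x_0^2+\dots+x_3^2$ is irreducible. Hence $g=[a:b]$ with $a,b$ coprime of degree at most $d$. Since $g$ is regular, $a$ and $b$ have no common zero on $\SB^3$. Up to sign, the Hopf invariant of $g$ is then the Brouwer degree of $(a,b)/|(a,b)|$, so its absolute value is at most $2d^3$ by B\'ezout's theorem.

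Following Gromov \cite{Gr}, compose the Hopf map with a map $\SB^2\to\SB^2$ that wraps each of $N^2$ disjoint discs of radius comparable to $1/N$ once around $\SB^2$. This gives maps $f_N$ with $\|f_N\|_r=O(N^r)$ and Hopf invariant $N^4$. Each $f_N$ is homotopic to a regular map, namely a quaternionic power map followed by the Hopf map. Every regular map homotopic to $f_N$ has degree at least $(N^4/2)^{1/3}$. For each finite $k$, however, Theorem~\ref{th:main} gives a $k$-regulous representative of degree $O(N)$.
\end{example}

We do not know whether the uniformity in Theorem~\ref{th:main} extends to noncompact $X$, or to malleable $Y$ that are not retract rational. Our constants are not explicit.

The proof does not follow a homotopy. We construct finitely many rational maps $U\colon X\times\R^N\dashrightarrow Y$, each of class $\C^k$ near a compact set, such that every $f$ under consideration is close to a map $x\mapsto U(x,F(x))$ in which the Lipschitz constant of $F$ is bounded linearly by that of $f$. The classical Jackson theorem is then applied to $F$. The maps $U$ come from an approximation theorem with a cohomological hypothesis, proved in Sections~\ref{sec:2} and~\ref{sec:3}. The maps $F$ are found in Section~\ref{sec:4}, and the results above are deduced in Section~\ref{sec:5}.

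We use Banecki's strong sprays \cite{Ba1}, as well as his idea of cancelling the denominator of a rational retraction by contact along its zero set \cite{Ba2}. The separation of real from nonreal points in Lemma~\ref{lem:primitive} is in the spirit of Akbulut and King \cite{AK1}. The principle that finite homotopy groups lead to linear Lipschitz bounds comes from quantitative topology \cite{FW,CDMW}.

\section{Simple maps and generic approximation}\label{sec:2}

From now on, $C$ and $c$ denote positive constants whose values may change from line to line.

\begin{notation}\label{not:Y}
Let $Y\subset\R^q$ be a nonsingular retract rational variety; it is irreducible. By \cite[Theorem~1.8]{Ba2} and \cite[Theorem~2.6]{Ba1}, there are a regular map $\sigma$ from a Zariski neighborhood of $Y\times\{0\}$ in some $Y\times\R^n$ into $Y$, and a regular map $\tau$ from a Zariski neighborhood of the diagonal of $Y\times Y$ into $\R^n$, such that
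\[
\sigma(y,\tau(y,z))=z,\qquad \tau(y,y)=0.
\]
In particular, $\sigma(y,0)=y$ and $\sigma(y,\cdot)$ is a submersion at $0$.

The definition of retract rationality also yields a polynomial $h$ on $\R^q$, not identically zero on $Y$, and a polynomial map $H\colon\R^q\to\R^q$, such that $H/h$ maps $\{h\ne0\}$ into $Y$ and $H(y)=h(y)y$ for $y\in Y$.
\end{notation}

\emph{In Sections~\ref{sec:2}--\ref{sec:4} we assume that $Y$ is compact.} Then, if $y\in Y$, $h(y)\ne0$ and $|z-y|\le c|h(y)|$, we have $|h(z)|\ge|h(y)|/2$ and
\begin{equation}\label{eq:retraction}
|(H/h)(z)-y|\le C|z-y|/|h(y)|.
\end{equation}

In this section $M$ is a compact irreducible nonsingular variety and $A$ is a nonempty compact subset of $M$. ``Near $A$'' means on an open neighborhood of $A$, which may be shrunk when necessary. A statement holds \emph{generically on $A$} if it holds on the intersection of $A$ with a nonempty Zariski open subset of $M$. A \emph{modification} $M'\to M$ is a composite of blow-ups with nonsingular centers; it is surjective and birational.

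\begin{definition}\label{def:simple}
Let $\Omega\subset M$ be open and let $\gamma\colon\Omega\to\R^l$ be a $\C^\infty$ map.
\begin{enumerate}[label=(\roman*)]
\item The map $\gamma$ is \emph{unramified} if there is a polynomial map $G\colon M\times\R^l\to\R^{l'}$ such that $G(x,\gamma(x))=0$ and $\partial_yG(x,\gamma(x))$ has rank $l$ for all $x\in\Omega$. We then denote by $\RC_\gamma$ the ring of functions $a(x,\gamma(x))/b(x,\gamma(x))$, where $a$, $b$ are polynomials and the denominator has no zero.
\item The map $\gamma$ is \emph{simple} if, moreover, $G$ can be chosen so that $\gamma(x)$ is the only zero of $G(x,\cdot)$ in $\R^l$ for each $x\in\Omega$.
\item The map $\gamma$ \emph{splits} over a set $Z\subset\Omega$ if there are finitely many rational maps $\Phi_i\colon M\dashrightarrow\R^l$ such that, for each $x\in Z$, some $\Phi_i$ is regular at $x$ and $\Phi_i(x)=\gamma(x)$.
\end{enumerate}
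\end{definition}

All three properties are preserved by pullback under a modification. An unramified map is locally a Nash map. Implicit differentiation shows that $\RC_\gamma$ is stable under differentiation along regular vector fields.

\begin{lemma}\label{lem:identity}
Let $\gamma$ be simple on $\Omega\supset A$, and let $\varphi,\psi\in\RC_\gamma$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item Let $E\subset M$ be an irreducible nonsingular algebraic set. If $\varphi$ vanishes on a nonempty open subset of $E\cap\Omega$, then it vanishes on $E\cap\Omega$.
\item If $\psi\ne0$, then $\psi$ divides in $\RC_\gamma$ a nonzero polynomial function on $M$.
\item If $\psi\neq0$ and $\varphi/\psi$ is analytic, then $\varphi/\psi$ belongs to $\RC_\gamma$ near $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $O\subset E\cap\Omega$ be a small ball on which $\varphi=0$. The graph of $\gamma|_O$ is a connected Nash manifold, so its Zariski closure $\Gamma$ is irreducible of dimension $\dim E$. Both $G$ and the numerator of $\varphi$ vanish on $\Gamma$. In particular, the fibers of $\Gamma\to E$ over $O$ are single points. The number of real points in a generic fiber has the parity of $[\R(\Gamma):\R(E)]$. This degree is therefore odd, and generic fibers are nonempty. A nonempty fiber over $x\in\Omega$ consists of $(x,\gamma(x))$. Thus $\varphi$ vanishes on a dense subset of $E\cap\Omega$.

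(ii) By (i) with $E=M$, the ring $\RC_\gamma$ embeds in the ring of Nash functions on a small ball. Hence $\psi$ satisfies an algebraic equation whose coefficients are polynomial functions on $M$ and whose constant term is nonzero.

(iii) The local ring of the scheme $G=0$ at $(x,\gamma(x))$ has the same completion as the local ring of $M$ at $x$. By faithful flatness of completion, $b_x\varphi=a_x\psi$ near $x$, for some $a_x,b_x\in\RC_\gamma$ with $b_x(x)\ne0$. By (i) this holds on $\Omega$. Thus $\varphi/\psi=\sum a_xb_x/\sum b_x^2$ near $A$, where the sums run over suitable finitely many $x$.
\end{proof}

\begin{lemma}\label{lem:units}
Let $\gamma$ be simple near $A$, and let $\varphi_1,\dots,\varphi_s\in\RC_\gamma$. After pulling back $A$, $\gamma$ and the $\varphi_i$ by a modification, the following holds near $A$. Each $\varphi_i$ is the product of a polynomial function on $M$ and a unit of $\RC_\gamma$, and at every point the analytic germs of the $\varphi_i$ are totally ordered by divisibility.
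\end{lemma}

\begin{proof}
Add the differences $\varphi_i-\varphi_j$ to the list and discard zero functions. By Lemma~\ref{lem:identity}(ii) and Hironaka's theorem \cite{Hi}, we may assume that every function in the list is locally a unit times a monomial in local equations of irreducible nonsingular hypersurfaces $E_j$ with normal crossings. The assertion on divisibility now follows from \cite[Lemma~4.7]{BM}.

Let $\varphi$ be in the list. Applying Lemma~\ref{lem:identity}(i) to the derivatives of $\varphi$, we see that its order $m_j$ along $E_j$ is the same at all points of $E_j\cap\Omega$. Put $m_j=0$ if this set is empty. Let $g_1,\dots,g_t$ be polynomial generators of the ideal $\prod I(E_j)^{m_j}$. The functions $g_i/\varphi$ are analytic and have no common zero. If $c_i$ is a polynomial close to $g_i/\varphi$ on $A$, then $\sum c_ig_i/\varphi>0$ near $A$. This function is a unit of $\RC_\gamma$ by Lemma~\ref{lem:identity}(iii).
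\end{proof}

We next need a primitive element theorem with control of denominators.

\begin{lemma}\label{lem:primitive}
Let $\eta$ be unramified near $A$, and let $\mu$ be a unit of $\RC_\eta$. There is a polynomial $\theta(x,y)$ in $y$, with coefficients regular on $M$, such that the function $\Theta(x)=\mu(x)\theta(x,\eta(x))$ satisfies
\[
\eta(x)=\Psi(x,\Theta(x))/\psi(x,\Theta(x))\quad\text{near }A.
\]
Here $\Psi$ and $\psi$ are polynomial in the last variable, with coefficients regular on $M$, and the denominator has no zero.
\end{lemma}

\begin{proof}
Let $R$ be the ring of polynomial functions on $M$, localized at a function without real zeros so as to be a smooth $\R$-algebra. Let $R_1=R[\eta]$, regarded as a ring of germs along $A$. It is reduced, torsion free and algebraic over $R$. Hence $L=R_1\otimes_R\R(M)$ is a finite product of finite extensions of $\R(M)$. The integral closure $\overline R$ of $R$ in $R_1$ is finite over $R$ and spans $L$.

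At the point given by evaluation at $x\in A$, the algebra $R_1$ is \'etale over $R$. By Zariski's main theorem \cite[Tag~00Q9]{Stacks}, there is $b\in\overline R$ with $b(x)\ne0$ and $\overline R[1/b]=R_1[1/b]$. Taking a finite sum of squares, we find one such $b$ without zeros on $A$. Write $\mu=\mu_1/\mu_2$, where $\mu_1,\mu_2\in R_1$ have no zeros on $A$. After replacing $b$ by a power, $b\mu_1$ and all the $b\eta_i$ belong to $\overline R$.

Let $\Sigma$ be the compact set of complex points of $\Spec\overline R$ lying over $A$. The evaluation points form a copy $\Sigma_0$ of $A$. It is closed in $\Sigma$, and it is also open because the projection is \'etale along it. Every continuous function $\Sigma\to\CB$ commuting with conjugation is a uniform limit of elements of $\overline R$. Indeed, it agrees on any given fiber with an element of $\overline R$, which then approximates it on nearby fibers, and these elements can be patched using polynomial approximations of a partition of unity on $A$. Since $b\mu_1$ has no zero on $\Sigma_0$, we obtain $\Theta\in b\mu_1\overline R\subset\mu R_1$ with
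\[
|\Theta-1|<1/3\ \text{ on }\Sigma_0,\qquad |\Theta|<1/3\ \text{ on }\Sigma\setminus\Sigma_0.
\]

Let $\chi\in R[T]$ be the characteristic polynomial of $\Theta$ in $L$ over $\R(M)$. At a generic point close to $x\in A$, its roots are the values of $\Theta$ on the fiber. One of them is within $1/3$ of $1$, and the others are within $1/3$ of $0$. In the limit, $\Theta(x)$ is a simple root. Thus $\chi'(\Theta)$ has no zero on $A$.

For $a\in\overline R$, the polynomial $H_a(T)=\Tr\bigl(a\chi(T)/(T-\Theta)\bigr)$ belongs to $R[T]$. Expanding the trace over a splitting field gives $H_a(\Theta)=a\chi'(\Theta)$. We take $\Psi_i=H_{b\eta_i}$ and $\psi=H_b$.
\end{proof}

The main step is to make a simple map split over the inverse image of a given subvariety of $Y$.

\begin{proposition}\label{prop:split}
Let $D\subsetneq Y$ be an algebraic set, $\gamma$ a simple map near $A$, and $P$ a map into $Y$ with components in $\RC_\gamma$. For every $\delta>0$ there are a modification $\pi\colon M'\to M$, a simple map $\gamma'$ near $A'=\pi^{-1}(A)$, and a map $P'$ into $Y$ with components in $\RC_{\gamma'}$, such that $|P'-P\circ\pi|<\delta$ on $A'$ and $\gamma'$ splits over $A'\cap(P')^{-1}(D)$.
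\end{proposition}

\begin{proof}
We use Noetherian induction on $D$, the empty set being trivial. Choose a polynomial $p$ vanishing on $D$ such that $p|_Y$ has nonzero derivative at some nonsingular point $y_0$ of $D$. For a suitable small vector $\xi\in\R^n$, the map $s(y,t)=\sigma(y,t\xi/(1+t^2))$ is regular on $Y\times\R$ and
\[
p(s(y,t))=p(y)+a(y)t+b(y,t)t^2,
\]
where $a$, $b$ are regular and $a(y_0)\ne0$. Put $D'=D\cap\{a=0\}$. By induction we may assume that $\gamma$ splits over $A\cap P^{-1}(D')$. If $a(P)$ vanishes identically, we are done.

Otherwise, apply Lemma~\ref{lem:units} to $a(P)$, $a(P)^3$ and $p(P)$. We may then assume that $a(P)$ is a unit times a polynomial function $\rho$ on $M$, and that
\[
p(P)=a(P)\rho^2e\lambda.
\]
Here $\lambda$ is a unit of $\RC_\gamma$, and $e\in\R(M)$ is such that $e$ or $1/e$ is regular at each point near $A$. Wherever $e$ is regular we have
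\begin{equation}\label{eq:factor}
p(s(P,\rho t))=a(P)\rho\,\bigl(\rho e\lambda+t\beta(x,t)\bigr),\qquad
\beta(x,t)=1+t\,\frac{\rho}{a(P)}\,b(P,\rho t).
\end{equation}

The set $A_0=A\cap\{e=0\}$ is compact. By the implicit function theorem, there is $t_0>0$ such that, for $x$ near $A_0$, the equation $\rho e\lambda+t\beta=0$ has exactly one solution $t=\zeta(x)$ with $|t|<t_0$. It vanishes on $A_0$. The map $\kappa(t)=(t,1)/(1+t^2)$ is an isomorphism of $\R$ onto a Zariski open subset of a circle. Hence $\eta=(\gamma,\kappa\circ\zeta)$ is unramified near $A_0$. Apply Lemma~\ref{lem:primitive} to $A_0$, $\eta$ and $\mu(x)=\beta(x,\zeta(x))/\lambda(x)$, obtaining $\theta$, $\Theta$, $\Psi$ and $\psi$. If $A_0$ is empty, take $\theta=0$.

For small $\eps>0$ and $x$ near $A$, consider the equation
\begin{equation}\label{eq:fixed}
t=\eps\rho(x)\,\theta(x,\gamma(x),\kappa(t)).
\end{equation}
The derivative of the right side with respect to $t$ is at most $1/2$ in absolute value on all of $\R$. So \eqref{eq:fixed} has exactly one real solution $t(x)$, this solution is nondegenerate, and $t(x)=O(\eps)$ uniformly. Consequently, $\gamma'=(\gamma,t)$ is simple. The map $P'=s(P,\rho t)$ has components in $\RC_{\gamma'}$ and tends to $P$ as $\eps\to0$.

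Let $x\in A$ and $P'(x)\in D$. If $\rho(x)=0$, then $t(x)=0$ and $P(x)=P'(x)\in D'$. Over such points $\gamma'=(\gamma,0)$ splits by assumption. If $\rho(x)\ne0$, then $e$ is regular at $x$, and \eqref{eq:factor} and \eqref{eq:fixed} give
\[
e(x)=-\eps\,\theta\bigl(x,\gamma(x),\kappa(t(x))\bigr)\,\beta(x,t(x))/\lambda(x)=O(\eps).
\]
For $\eps$ small, independently of $x$, this forces $x$ to lie in any prescribed neighborhood of $A_0$. Therefore $t(x)=\zeta(x)$ and $\Theta(x)=-e(x)/\eps$. It follows that
\[
\eta(x)=\Psi(x,-e(x)/\eps)/\psi(x,-e(x)/\eps),
\]
with nonzero denominator. Thus at all these points $\gamma'$ is given by a single rational map that is regular there.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $\gamma$ be simple near $A$, and let $P$ be a map into $Y$ with components in $\RC_\gamma$. For every $\delta>0$ there is a rational map $g\colon M\dashrightarrow Y$ with $|g-P|<\delta$ generically on $A$.
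\end{proposition}

\begin{proof}
Enlarge $A$ so that it is semialgebraic and has nonempty interior. Replacing $P$ by $\sigma(P,v)$ for a small constant vector $v$, we may assume that $h(P)$ is not identically zero on $A$. By Proposition~\ref{prop:split}, we may assume in addition that $\gamma$ splits over $Z=A\cap\{h(P)=0\}$, by means of $\Phi_1,\dots,\Phi_s$. By Lemma~\ref{lem:identity}(ii), $h(P)\neq0$ generically on $A$.

Let $\Phi_0$ be a polynomial map with $|\Phi_0-\gamma|\le\eps$ on $A$, where $0<\eps\le1$ will be chosen below. Let $m(x)$ be the minimum of $|\Phi_i(x)-\gamma(x)|$ over those $i\ge0$ for which $\Phi_i$ is regular at $x$. The function $m$ is semialgebraic on $A$, is at most $\eps$, and tends to zero at each point of $Z$. The \L{}ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}, applied on the closure of its graph, gives an integer $N$ such that
\begin{equation}\label{eq:loj}
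m^N\le C|h(P)|\quad\text{on }A.
\end{equation}

We now combine the $\Phi_i$ into one rational map. Put $Q(x,y)=|G(x,y)|^2(1+|y|^2)^a$. If $a$ is large, then
\[
Q(x,y)\ge c|y-\gamma(x)|^2\quad\text{on }A\times\R^l.
\]
Near the graph of $\gamma$ this follows from the rank condition. Away from it, $G$ has no zero and we use \cite[Proposition~2.6.2]{BCR}. Also, $Q(x,y)\le C|y-\gamma(x)|^2$ when $|y-\gamma(x)|\le1$. Let $Q_i(x)=Q(x,\Phi_i(x))$. If some $Q_i$ is identically zero, put $\Phi=\Phi_i$. Otherwise put
\[
\Phi=\sum_{i=0}^sQ_i^{-1}\Phi_i\Big/\sum_{i=0}^sQ_i^{-1}.
\]
In both cases, generically on $A$,
\[
|\Phi-\gamma|\le c^{-1/2}(s+1)\min_iQ_i^{1/2}\le C_1m,
\]
where $C_1$ does not depend on $\eps$.

Let $J=\partial_yG$. Newton's map $\mathcal N(x,y)=y-(J^{T}J)^{-1}J^{T}G(x,y)$ is rational. For $x\in A$ and $|y-\gamma(x)|\le c_2$ it is regular and satisfies $|\mathcal N(x,y)-\gamma(x)|\le C_2|y-\gamma(x)|^2$. Choose $\eps$ with $C_1\eps\le c_2$ and $C_1C_2\eps\le1/2$. Put $\Phi^{(0)}=\Phi$ and $\Phi^{(i+1)}(x)=\mathcal N(x,\Phi^{(i)}(x))$. These are rational maps. For $2^i\ge N$, \eqref{eq:loj} gives
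\[
C_2|\Phi^{(i)}-\gamma|\le(C_1C_2m)^{2^i}\le C\,2^{-2^i}|h(P)|
\]
generically on $A$, with $C$ independent of $i$. Write $P(x)=\widetilde P(x,\gamma(x))$, where $\widetilde P$ is a rational map into $\R^q$ that is regular along the graph of $\gamma$. By \eqref{eq:retraction}, the map $g(x)=(H/h)\bigl(\widetilde P(x,\Phi^{(i)}(x))\bigr)$ has the required property for large $i$.
\end{proof}

Simple maps are supplied by bordism theory. All cohomology below has coefficients in $\Z/2$.

\begin{proposition}\label{prop:generic}
Let $u_0\colon M\to Y$ be regular, and let $u\colon\Omega\to Y$ be a continuous map on an open neighborhood of $A$. Assume that $u$ and $u_0|_\Omega$ induce the same homomorphism $H^*(Y)\to H^*(\Omega)$. Then for every $\delta>0$ there is a rational map $g\colon M\dashrightarrow Y$ with $|g-u|<\delta$ generically on $A$.
\end{proposition}

\begin{proof}
We may assume that $u$ is smooth. Let $N\subset\Omega$ be a compact submanifold of codimension zero with $A$ in its interior. The graphs of $u$ and $u_0$ are maps $(N,\partial N)\to(N\times Y,\partial N\times Y)$. By the K\"unneth formula they induce the same homomorphism in relative cohomology, so they have the same Stiefel--Whitney numbers. These numbers determine unoriented bordism classes of maps into a pair, see \cite[Section~17]{CF} and \cite[Chapter~VI]{St}. Hence there is a compact manifold $W$ with $\partial W=N\cup W_0\cup N$, and a map $W\to N\times Y$ that restricts to the two graphs on the copies of $N$ and sends $W_0$ into $\partial N\times Y$.

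Glue $W$ to $M\times[0,1]$ by identifying the copy of $N$ that carries $u_0$ with $N\times\{1\}$. After smoothing, we get a bordism in $M\times Y$ from the graph of $u_0$ to a smooth map $\Gamma_0\to M\times Y$, with $\Gamma_0$ closed, whose part over a neighborhood of $A$ is exactly the graph of $u$.

By the generalized Nash--Tognoli theorem \cite[Theorem~2.8.4]{AK2}, a smooth map from a closed manifold into a nonsingular variety, if bordant to a regular map from a compact nonsingular variety, can be $\C^\infty$ approximated by regular maps defined on nonsingular algebraic models of the manifold. We thus obtain a compact nonsingular variety $\Gamma\subset\R^l$ and a regular map $(p,\widetilde P)\colon\Gamma\to M\times Y$ such that $p$ is a diffeomorphism over a neighborhood of $A$ and $\widetilde P\circ p^{-1}$ is close to $u$ on $A$. The map $\gamma=p^{-1}$ is simple: use generators of the ideal of $\Gamma$ together with the equations $p(y)=x$, with denominators cleared. Now apply Proposition~\ref{prop:descent}.
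\end{proof}

\section{Gluing generic approximations}\label{sec:3}

In this section $M$ is any nonsingular variety. A map from an open set $\Omega\subset M$ into $Y$ is called \emph{$k$-regulous} if it is of class $\C^k$ and agrees on a dense subset of $\Omega$ with a rational map $M\dashrightarrow Y$.

\begin{lemma}\label{lem:glue}
Let $A\subset\Omega\subset M$ be semialgebraic sets, with $A$ closed and $\Omega$ open in $M$. Let $u\colon\Omega\to Y$ be continuous, and let $\delta\colon M\to(0,1]$ be continuous and semialgebraic. Assume that for every irreducible algebraic set $V\subset M$ and every $\eps>0$ there is a regular map $g_V\colon V^\circ\to Y$, on a nonempty Zariski open subset of $V$, with $|g_V-u|<\eps\delta$ on $V^\circ\cap\Omega$. Then for every $k$ there is a $k$-regulous map $g$ near $A$ with $|g-u|<\delta$.
\end{lemma}

\begin{proof}
We may assume that $M$ is irreducible and $A$ is nonempty. Choose open semialgebraic sets $\Omega_j$, $0\le j\le\dim M$, with $A\subset\Omega_j\subset\Omega$ and $\overline{\Omega}_j\subset\Omega_{j+1}$. We prove the following by descending induction on $j$.
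\begin{quote}
For every $\eps>0$ there are an algebraic set $W\subset M$ with $\dim W<j$ and a $k$-regulous map $g\colon\Omega_j\setminus W\to Y$ with $|g-u|<\eps\delta$.
\end{quote}
For $j=\dim M$ this is the hypothesis with $V=M$, and for $j=0$ it is the conclusion. Let $W$ and $g$ be given for $j+1$ and a small $\eps$. We may assume that $\dim W=j$.

For each $j$-dimensional component $V$ of $W$, choose $g_V$ with error less than $\eps\delta/2$. Replacing it by $\sigma(g_V,\delta_0v)$, where $\delta_0\le\delta$ is a positive regular function and $v$ is a small vector, we arrange that $h(g_V)$ is not identically zero and the error is less than $\eps\delta$. Shrink the sets $V^\circ$ so that $h(g_V)$ has no zero and $V^\circ$ meets no other component of $W$, and let $S$ be their union. Extend the $g_V$ to a regular map into $\R^q$ on a Zariski neighborhood of $S$ and compose it with $H/h$. We obtain a polynomial $w$ and a regular map $\tilde g\colon M\cap\{w\ne0\}\to Y$ such that
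\[
S=W\cap\{w\ne0\},\qquad \dim(W\setminus S)<j,\qquad |\tilde g-u|<\eps\delta\ \text{ on }S\cap\Omega.
\]

Let $\varphi\ge0$ be a polynomial with zero set $W$. By \cite[Proposition~2.6.4]{BCR}, there is an integer $a\ge0$ such that the derivatives of $g$ of order at most $k$, multiplied by $\varphi^a$, are locally bounded on $\Omega_{j+1}$. Fix $b$ with $2b\ge k(a+1)+2$. Write $\tau(y,\tilde g(x))=T(x,y)/Q(x,y)$, where $T$, $Q$ are polynomial and $Q\neq0$ wherever the left side is defined. For an integer $m\ge1$ and a positive polynomial $\lambda$ on $M$, put
\[
v(x,y)=\frac{w^{2m}QT}{w^{2m}Q^2+\lambda^2\varphi^{2b}},\qquad g'(x)=\sigma\bigl(g(x),v(x,g(x))\bigr).
\]
The map $v$ is regular on $(M\setminus W)\times Y$.

We claim that $m$ and $\lambda$ can be chosen so that $|v(x,g(x))|\le C\eps\delta(x)$ on $\Omega_j\setminus W$, with $C$ depending only on $\tau$. If $w(x)=0$, then $v=0$. If $w(x)\ne0$ and $|g(x)-\tilde g(x)|<2\eps\delta(x)$, we use $|v|\le|\tau(g,\tilde g)|$. Let $E$ be the semialgebraic set of the remaining points. Its closure lies in $\Omega_{j+1}$. It does not meet $S$, because $|\tilde g-u|<\eps\delta$ near each point of $S\cap\Omega$. So on $\overline E$ every zero of $\varphi$ is a zero of $w$. By \cite[Theorem~2.6.6 and Proposition~2.6.2]{BCR}, for some $m$ the function $|w|^m/(\varphi^b\delta)$ is bounded on $E$ by a polynomial. Since
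\[
|v|\le\frac{|w|^m|T|}{2\lambda\varphi^b}
\]
and $Y$ is compact, a suitable $\lambda$ proves the claim. Hence $g'$ is well defined and $k$-regulous on $\Omega_j\setminus W$, and $|g'-u|\le C\eps\delta$.

It remains to show that $g'$, extended by $\tilde g$ on $S$, is of class $\C^k$ near each $x_0\in S\cap\Omega_j$. The map
\[
\Psi(x,y,t)=\sigma\Bigl(y,\frac{w^{2m}Q^2}{w^{2m}Q^2+\lambda^2t}\,\tau(y,\tilde g(x))\Bigr)
\]
is smooth near the compact set where $x=x_0$, $|y-\tilde g(x_0)|\le3\eps$ and $t=0$. As $\Psi(x,y,0)=\tilde g(x)$, we have $\Psi=\tilde g+t\Psi_1$ with $\Psi_1$ smooth. Thus, near $x_0$ and off $W$,
\[
g'-\tilde g=\varphi^{2b}\,\Psi_1(x,g,\varphi^{2b}).
\]
By the choice of $b$, all derivatives of the right side of order at most $k$ are $O(\varphi^2)$. Its extension by zero is therefore of class $\C^k$. Since $\eps$ was arbitrary, $g'$ and $W\setminus S$ complete the induction.
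\end{proof}

By \cite[Proposition~8]{KN}, the restriction of a regulous map on $M$ to any irreducible algebraic subset is regular on a nonempty Zariski open set. We use this in the next two proofs.

\begin{theorem}\label{th:local}
Let $u_0\colon M\to Y$ be regulous, $\Omega\subset M$ open, and $u\colon\Omega\to Y$ a continuous map that induces the same homomorphism $H^*(Y)\to H^*(\Omega)$ as $u_0|_\Omega$. For every compact set $A\subset\Omega$, every $k$ and every $\delta>0$, there is a $k$-regulous map $U$ near $A$ with $|U-u|<\delta$.
\end{theorem}

\begin{proof}
We may assume that $A$ is semialgebraic and $\delta\le1$. Let $\Omega'\supset A$ be an open semialgebraic set with compact closure in $\Omega$. We verify the hypothesis of Lemma~\ref{lem:glue} on $\Omega'$.

Let $V\subset M$ be an irreducible algebraic set. By \cite{Hi}, there is a birational regular map $\pi$ from a compact irreducible nonsingular variety $V'$ to the projective closure of $V$, such that the rational map $u_0\circ\pi$ extends to a regular map $V'\to Y$. By continuity, this extension equals $u_0\circ\pi$ on all of $\pi^{-1}(V)$. Apply Proposition~\ref{prop:generic} to $u\circ\pi$ and the compact set $\pi^{-1}(\overline{\Omega'})$; if that set is empty, take a constant map. Since $\pi$ is birational, we obtain the required map $g_V$.
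\end{proof}

\begin{corollary}\label{cor:smoothing}
Let $Y_0\subset Y$ be Zariski open. For every $k$, every regulous map $u\colon M\to Y_0$ is homotopic in $Y_0$ to a $k$-regulous map.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:glue} with $A=\Omega=M$, with $g_V$ a restriction of $u$, and with $\delta(x)=c\min\{1,\dist(u(x),Y\setminus Y_0)\}$. If $c$ is small, the resulting map $g$ is joined to $u$ in $Y_0$ by the homotopy $\sigma(u,t\tau(u,g))$, $0\le t\le1$.
\end{proof}

\section{Universal families of regulous maps}\label{sec:4}

In this section $X\subset\R^m$ is a compact nonsingular variety. We begin with a metric version of the construction of minimal fibrations.

\begin{lemma}\label{lem:lift}
Let $Z$ be a compact smooth submanifold of a Euclidean space. Let $p\colon E\to Z$ be a Hurewicz fibration whose fibers have finitely many path components and finite homotopy groups, and let $\delta>0$. There are a compact polyhedron $S\subset\R^N$, a continuous map $e\colon S\to E$ and a constant $C$ with the following property. If $\Lambda\ge1$ and a $\Lambda$-Lipschitz map $\varphi\colon X\to Z$ has a continuous lift to $E$, then some $C\Lambda$-Lipschitz map $F\colon X\to S$ satisfies $|p\circ e\circ F-\varphi|<\delta$.
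\end{lemma}

\begin{proof}
Triangulate $Z$ by simplices of diameter less than $\delta$. We define finite sets $\mathcal S_i$ of singular $i$-simplices of $E$ successively for $i=0,\dots,m$. Consider a simplicial map $b\colon\Delta^i\to Z$, possibly degenerate, and a lift of $b|_{\partial\Delta^i}$ whose faces belong to $\mathcal S_{i-1}$. There are finitely many such pairs. For each pair, the extensions to a lift of $b$ fall into finitely many classes under homotopy through lifts relative to $\partial\Delta^i$. Indeed, the set of classes is either empty or in bijection with $\pi_i$ of a fiber. We put one member of each class into $\mathcal S_i$.

The sets $\mathcal S_i$, with their face maps, define a finite $\Delta$-complex $S$ and a tautological map $e\colon S\to E$. The second barycentric subdivision of $S$ is a simplicial complex, which we embed linearly in some $\R^N$. The finitely many characteristic maps $\Delta^i\to S$ are then Lipschitz.

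Given $\varphi$, extend it to a fixed tubular neighborhood of $X$ by the nearest point projection. The extension is $C\Lambda$-Lipschitz and lifts to $E$. Take the standard triangulation of the cubical grid in $\R^m$ with side $c/\Lambda$, and let $T$ be the union of the $m$-simplices that meet $X$. If $c$ is small, independently of $\varphi$, then $T$ lies in the tubular neighborhood and $\varphi$ maps the star of each vertex of $T$ into the open star of a vertex of $Z$. So $\varphi$ has a simplicial approximation $\varphi'\colon T\to Z$. It satisfies $|\varphi'-\varphi|<\delta$, and it lifts to $E$ because it is homotopic to $\varphi$.

Order the vertices of $T$. Proceeding skeleton by skeleton and using the relative homotopy lifting property, deform the lift through lifts of $\varphi'$ until its restriction to each $i$-simplex belongs to $\mathcal S_i$. It then has the form $e\circ F$, where $F\colon T\to S$ is a characteristic map on each simplex. Hence $F$ is $C\Lambda$-Lipschitz on each simplex. As $T$ is a neighborhood of the compact manifold $X$ and $S$ is bounded, $F|_X$ is $C\Lambda$-Lipschitz.
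\end{proof}

We use Jackson's theorem in the following form \cite[Theorem~1]{BBL}. If $\eta$ is a $\C^r$ function on $\R^m$ supported in a fixed compact set $K$, then for every $d\ge r$ there is a polynomial $\eta_d$ of degree at most $d$ such that
\begin{equation}\label{eq:jackson}
\|\eta-\eta_d\|_{j,K}\le Cd^{\,j-r}\|\eta\|_{r,K}\qquad(0\le j\le r),
\end{equation}
with $C$ independent of $\eta$ and $d$. By means of a tubular neighborhood and a cutoff function, the same holds for functions on $X$, with $K=X$.

\begin{theorem}\label{th:coarse}
For every $k\ge1$ and $\delta>0$ there is a constant $C$ with the following property. If $\Lambda\ge1$ and $f\colon X\to Y$ is a $\Lambda$-Lipschitz map homotopic to a regulous map, then there is a $k$-regulous map $g\colon X\to Y$ such that
\[
\deg g\le C\Lambda,\qquad \|f-g\|_0\le3\delta,\qquad \|g\|_j\le C\Lambda^j\quad(0\le j\le k).
\]
\end{theorem}

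\begin{proof}
There are only finitely many homomorphisms $H^*(Y)\to H^*(X)$. It therefore suffices to fix a regulous map $f_0\colon X\to Y$ and to treat all $f$ with $f^*=f_0^*$. We may assume that any two continuous maps into $X$ at distance less than $2\delta$ are homotopic.

A homogeneous basis $c_1,\dots,c_s$ of $H^*(Y)$ defines a map
\[
\chi\colon Y\to\mathcal K=\prod_{i=1}^sK(\Z/2,\deg c_i).
\]
Let $E$ be the space of triples $(x,y,\ell)$, where $(x,y)\in X\times Y$ and $\ell$ is a path in $\mathcal K$ from $\chi(f_0(x))$ to $\chi(y)$. The projection $p\colon E\to X\times Y$ is a fibration. Each fiber is empty or homotopy equivalent to a loop space of $\mathcal K$, so Lemma~\ref{lem:lift} applies and gives $S\subset\R^N$ and $e$. Using a retraction, extend $e$ to an open neighborhood $O$ of $S$, and write $p\circ e=(a,u)$. By the definition of $E$, we have $u^*=(f_0\circ a)^*$. Put
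\[
\Omega=\{(x,z)\in X\times O:|x-a(z)|<2\delta\},\qquad
A=\{(x,z)\in X\times S:|x-a(z)|\le\delta\}.
\]
On $\Omega$, the maps $(x,z)\mapsto x$ and $(x,z)\mapsto a(z)$ are homotopic. Hence $(x,z)\mapsto u(z)$ and $(x,z)\mapsto f_0(x)$ induce the same homomorphism in cohomology. Theorem~\ref{th:local}, with $M=X\times\R^N$, yields a $k$-regulous map $U$ near $A$ with $|U(x,z)-u(z)|<\delta$. Choose $\eps>0$ such that $U$ is defined on the closed $\eps$-neighborhood of $A$ in $M$, and varies there by at most $\delta$ between points at distance at most $\eps$. None of these choices depends on $f$.

Now let $f$ be $\Lambda$-Lipschitz with $f^*=f_0^*$. Then $\chi\circ f$ is homotopic to $\chi\circ f_0$, so $x\mapsto(x,f(x))$ lifts to $E$. Lemma~\ref{lem:lift} gives a $C\Lambda$-Lipschitz map $F\colon X\to S$ whose graph lies in $A$ and which satisfies
\[
|U(x,F(x))-f(x)|\le2\delta.
\]
Smooth $F$ at scale $c/\Lambda$, and then apply \eqref{eq:jackson} with $r=k$ and with degree a large multiple of $\Lambda$. We get a polynomial map $F'$ of degree at most $C\Lambda$ such that
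\[
\|F'-F\|_0<\eps,\qquad\|F'\|_j\le C\Lambda^j\quad(0\le j\le k).
\]
After adding a small generic constant vector to $F'$, a fixed denominator of $U$ does not vanish identically on the graph of $F'$ over any irreducible component of $X$. Then $g(x)=U(x,F'(x))$ is $k$-regulous, has degree at most $C\Lambda$, and satisfies $\|f-g\|_0\le3\delta$. The bounds on its derivatives follow from the chain rule.
\end{proof}

\section{Applications}\label{sec:5}

We no longer assume that $Y$ is compact. By \cite{Hi}, there is an isomorphism $\iota$ of $Y$ onto a dense Zariski open subset of a compact nonsingular variety $\overline Y$. If $Y$ is retract rational, then so is $\overline Y$. The letters $\sigma$ and $\tau$ refer to the maps of Notation~\ref{not:Y} for $Y$ itself.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $B'$ be a compact neighborhood of $B$ in $Y$, and choose $\eps>0$ such that $\sigma$ is defined on $B'\times\{|v|\le2\eps\}$. Put $\Lambda=(1+\|f\|_r)^{1/r}$. The interpolation inequality $\|f\|_j\le C\|f\|_0^{1-j/r}\|f\|_r^{j/r}$ gives $\|f\|_j\le C\Lambda^j$ for $0\le j\le r$. In particular, $\iota\circ f$ is $C\Lambda$-Lipschitz.

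Apply Theorem~\ref{th:coarse} to $\iota\circ f$, with $\delta$ small in terms of $B$, $B'$ and $\eps$, and compose the result with $\iota^{-1}$. We obtain a $k$-regulous map $g_0\colon X\to Y$, with values in $B'$ and $\deg g_0\le C\Lambda$, such that $\eta=\tau(g_0,f)$ is defined and
\[
f=\sigma(g_0,\eta),\qquad\|\eta\|_0\le\eps,\qquad \|g_0\|_j+\|\eta\|_j\le C\Lambda^j\quad(0\le j\le r).
\]
Let $l\ge C_1\Lambda$ be an integer, where $C_1$ is large. By \eqref{eq:jackson}, there is a polynomial map $\eta_l$ of degree at most $l$ with $\|\eta-\eta_l\|_j\le C\Lambda^rl^{\,j-r}$ for $0\le j\le r$. In particular, $\|\eta_l\|_0\le2\eps$ and $\|\eta_l\|_j\le C\Lambda^j$. The map $g=\sigma(g_0,\eta_l)$ is $k$-regulous and $\deg g\le C_2l$. The segment from $\eta$ to $\eta_l$ gives a homotopy from $f$ to $g$.

We have $g-f=\sigma_1(g_0,\eta,\eta_l)(\eta_l-\eta)$ for a fixed smooth matrix-valued map $\sigma_1$. The chain and product rules give
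\[
\|f-g\|_j\le C\sum_{i=0}^j\Lambda^{j-i}\Lambda^rl^{\,i-r}\le C\Lambda^rl^{\,j-r}.
\]
It remains to take $l=\lfloor d/C_2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:noncompact}]
Clearly (c) implies (a). Also (a) implies (b), since $X$ has a compact deformation retract \cite[Corollary~9.3.7]{BCR}, on which sufficiently close maps are homotopic.

Assume (b), and put $r=k+\nu$. By Corollary~\ref{cor:smoothing}, applied to $\iota(Y)\subset\overline Y$, there is a homotopy $f_t$ from an $r$-regulous map $f_0$ to $f_1=f$. We may take it of class $\C^r$. We now argue as in \cite[Lemma~3.5 and Theorem~3.6]{Ku}. By \cite[Lemma~2.10]{Ku}, there is a positive regular function $\eps$ on $Y$ such that
\[
s(y,v)=\sigma\bigl(y,\eps(y)v/(1+|v|^2)\bigr)
\]
is regular on $Y\times\R^n$. For $(y,z)$ near the diagonal, $\tau$ provides a solution $v$ of $s(y,v)=z$ that depends smoothly on $(y,z)$. So for a fine partition $0=t_0<\dots<t_N=1$ we have $f_{t_i}=s(f_{t_{i-1}},\eta^i)$ near $K$, with $\eta^i$ of class $\C^r$. By \eqref{eq:jackson}, there are polynomial maps $\eta^i_l$ of degree at most $l$ with $\|\eta^i-\eta^i_l\|_{k,K}=O(l^{-\nu})$. The map
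\[
s(\cdots s(s(f_0,\eta^1_l),\eta^2_l)\cdots,\eta^N_l)
\]
is $k$-regulous on all of $X$, has degree $O(l)$, and differs from $f$ by $O(l^{-\nu})$ in $\|\cdot\|_{k,K}$. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
After renumbering, $x_1,\dots,x_{\dim X}$ identify a small open subset of $X$ with a box $I\times I'$, where $I$ is the range of $x_1$. Likewise, there is a smooth arc $\alpha\colon[-1,1]\to Y$ with first component $\alpha_1(t)=a+bt$, $b>0$. Let $B$ be its image, and put
\[
N=C_1d,\qquad\eps=(\Lambda/N)^r,\qquad f(x)=\alpha(\eps\sin Nx_1),
\]
where $C_1\ge1$ will be chosen below. Then $f$ is null homotopic and $\|f\|_r\le C\Lambda^r$.

The coordinate vector field $\partial=\partial/\partial x_1$ on the box is rational. If $g$ is $j$-regulous of degree at most $d$, then $\partial^j(g_1-a)=P/Q$ for polynomials of degree at most $Cd$, with $Q$ not identically zero on the box. Choose an arc $I\times\{x'\}$ on which $Q$ is not identically zero. It lies on an irreducible algebraic curve whose degree is bounded in terms of $X$. By B\'ezout's theorem, $PQ$ either vanishes on the arc or has at most $C_2d$ zeros there, with $C_2$ independent of $C_1$. If $C_1$ is large, the continuous function $\partial^j(g_1-a)$ therefore does not change sign on some full period of $\sin Nx_1$. On this period $\partial^j(f_1-a)$ takes both values $\pm b\eps N^j$. Hence $\|f-g\|_j\ge c\eps N^j\ge c'\Lambda^rd^{\,j-r}$.
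\end{proof}

\end{document}
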